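\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TG}{\boldsymbol{G}}
\newcommand{\TE}{\boldsymbol{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Vin}{V^{\circ}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\textnormal{\textsf{NP}}}
\newcommand{\Wone}{\textnormal{\textsf{W[1]}}}
\newcommand{\TS}{\textnormal{\textsc{Temporal $(s,z)$-Separation}}}
\newcommand{\STS}{\textnormal{\textsc{Strict Temporal $(s,z)$-Separation}}}
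\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{Optimal Approximation Factors for Separators in Temporal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A temporal $(s,z)$-separator is a vertex set that meets every time-respecting path from $s$ to~$z$.
Zschoche, Fluschnik, Molter, and Niedermeier proved that finding a smallest one is \NP-hard for $\tau\ge2$ time steps if paths are non-strict and for $\tau\ge5$ if they are strict, and that both variants are \Wone-hard in the solution size.
We determine the best polynomial-time approximation factor for every~$\tau$ and both variants.
For non-strict paths it is exactly~$\tau$, so the known $\tau$-approximation cannot be improved.
For strict paths it is exactly the integrality gap of the path relaxation, a computable constant that equals $1$ for $\tau\le4$ and $4/3$ for $\tau=5$.
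The lower bounds are reductions from Unique Games and give \NP-hardness by the recent Unique Games Theorem.
Finally, without using that theorem, we show that approximating either variant within any constant factor below two is \Wone-hard in the solution size.
\end{abstract}

\section{Introduction}

In transport and contact networks, a link can be used only at certain times.
The robustness of such a network is measured by the number of vertices that must fail before a source can no longer reach a target.
Kempe, Kleinberg, and Kumar~\cite{KKK} showed that this number is \NP-hard to compute, and Zschoche et al.~\cite{ZFMN} found the exact number of time steps at which hardness begins.
We ask how well it can be approximated from that point on.

\begin{definition}[Temporal Graph]
A \emph{temporal graph} $\TG=(V,\TE,\tau)$ has a vertex set~$V$, a number $\tau\in\N$ of time steps, and a set $\TE\subseteq\binom V2\times\{1,\dots,\tau\}$ of \emph{time-edges}.
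The edges present at time~$t$ form \emph{layer}~$t$.
\end{definition}

\subparagraph{Two path models.}
A \emph{temporal walk} is a sequence of time-edges $(\{v_0,v_1\},t_1),\dots,(\{v_{\ell-1},v_\ell\},t_\ell)$ with $t_1\le\dots\le t_\ell$.
It is \emph{strict} if $t_1<\dots<t_\ell$, and it is a \emph{temporal path} if its vertices are distinct.
A \emph{(strict) temporal $(s,z)$-separator} is a subset of $V\setminus\{s,z\}$ that meets all (strict) temporal paths from $s$ to~$z$.
We study the optimization problem.

\begin{center}
\begin{minipage}{0.95\textwidth}
\textsc{(Strict) Temporal $(s,z)$-Separation}\\[2pt]
\begin{tabularx}{\textwidth}{@{}lX@{}}
\textbf{Input:}& A temporal graph $\TG$ and two distinct vertices $s,z$ not joined by a time-edge.\\
\textbf{Task:}& Find a (strict) temporal $(s,z)$-separator of minimum size, denoted $\OPT$.
\end{tabularx}
\end{minipage}
\end{center}

For $c\ge1$, the \emph{$c$-gap problem} is to distinguish $\OPT\le k$ from $\OPT>ck$, given also an integer~$k$.
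A problem has \emph{approximation threshold}~$\alpha$ if it has a polynomial-time $\alpha$-approximation and its $c$-gap problem is \NP-hard whenever $1\le c<\alpha$.

\subparagraph{Main results.}
The main theorem of Zschoche et al.~\cite[Theorem~3.1]{ZFMN} concerns the case $c=1$.
It gives \NP-hardness for $\tau\ge2$ in the non-strict model and for $\tau\ge5$ in the strict model, and \Wone-hardness with respect to~$k$ in both.
We strengthen all three statements, the first two optimally; see Table~\ref{tab}.

\begin{table}[t]
\centering
\caption{Approximation factors. The hardness factors for fixed~$\tau$, old and new, rest on the hardness of Unique Games. The constant $\alpha_\tau$ is the integrality gap of the path relaxation in the strict model.}
\label{tab}
\smallskip
\begin{tabular}{@{}lllll@{}}
\toprule
&\multicolumn{2}{l}{Previously}&\multicolumn{2}{l}{This paper}\\
&hardness&algorithm&hardness&algorithm\\
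\midrule
Non-strict, fixed $\tau\ge2$&$4/3-\eps$, $\Omega(\tau)$&$\tau$&$\tau-\eps$&\\
Strict, fixed $\tau\ge5$&$4/3-\eps$, $\Omega(\tau)$&$\tau-1$&$\alpha_\tau-\eps$&$\alpha_\tau$\\
Both, parameter $k$&exact problem&&$2-\eps$&\\
\bottomrule
\end{tabular}
\end{table}

Our central result is that \TS{} has approximation threshold~$\tau$ for every~$\tau$ (Theorem~\ref{thm:nonstrict}).
Thus, in the worst case, an efficient algorithm has to pay for a new cut in every layer.
For \STS{} the threshold is the integrality gap~$\alpha_\tau$ (Theorem~\ref{thm:strict}).
Explicit finite linear programs give $\alpha_\tau$ to any precision, and we evaluate it for $\tau\le5$.
When $\tau$ is part of the input, the $c$-gap problem is \Wone-hard with respect to~$k$ for every $c<2$ in both models (Theorem~\ref{thm:wone}).

Our \NP-hardness results use the Unique Games Conjecture~\cite{Khot}, whose proof appeared in a recent preprint~\cite{UGT}.
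It enters only through Theorem~\ref{thm:ug}.
The algorithms, the integrality gaps, and the \Wone-hardness do not depend on it.

\subparagraph{Technical contributions.}
We show that every integrality gap instance yields a hardness result with the same ratio, the same path model, and the same number of layers.
Conversions of this kind are known for other cut and covering problems~\cite{MNRS,KMTV,EVW,CM,Lee}.
Ours is closest to that of Kumar et al.~\cite{KMTV} and uses a wildcard letter as Lee~\cite{Lee} does.
Its analysis follows the junta method of Dinur and Safra~\cite{DS} and of Khot and Regev~\cite{KR}.
The temporal ingredient is an encoding by arrival times, which loses neither a time step nor a constant factor.

It then remains to understand the integrality gap.
In the non-strict model we give instances of gap arbitrarily close to~$\tau$ in which every layer is a single path.
In the strict model we round with a separate radius for each time step, following the approach of Chlamt\'a\v{c} and Kolman~\cite{CK} to length-bounded cuts.
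We prove that this form of rounding is optimal by building a temporal graph in which every cheap separator contains a rounded one.

\subparagraph{Related work.}
Harutyunyan, Koupayi, and Pankratov~\cite{HKP} gave the $\tau$-approximation for the non-strict model, and Dondi and Lafond~\cite{DL} gave a $(\tau-1)$-approximation for the strict model.
Both papers also prove inapproximability, but for a more general problem in which only paths of bounded duration must be cut.
Restricted classes of temporal graphs are studied in~\cite{FMNRZ,MMNR}.

The earlier lower bounds in Table~\ref{tab} follow from reductions in~\cite{ZFMN}.
Their reduction from \textsc{Vertex Cover}, together with~\cite{KR}, gives the factor $4/3-\eps$ for two non-strict layers.
They also reduce \textsc{Length-Bounded $(s,z)$-Separation} with length bound~$\ell$ to $\ell$ strict or $2\ell$ non-strict layers.
That problem is \Wone-hard~\cite{GT}, has integrality gap $\Omega(\ell)$~\cite{Baier}, and is Unique-Games-hard to approximate within $\Omega(\ell)$~\cite{Lee}.
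Chlamt\'a\v{c} and Kolman~\cite{CK} approximate it within $11\ell/25+O(1)$, and within the optimal factor $4/3$ for $\ell=5$.
In particular, this route cannot give a lower bound above $0.22\,\tau+O(1)$ in the non-strict model.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $\Vin=V\setminus\{s,z\}$.
To treat the models together, we set $\sigma=0$ in the non-strict model and $\sigma=1$ in the strict model.
The words walk, path, and separator refer to the model at hand.
Every walk from $s$ to~$z$ contains such a path.

\step{Weights.}
A \emph{weighted instance} $\I$ also has rational weights $w_v\ge0$ for $v\in\Vin$, and $\OPT(\I)$ is the least weight of a separator.

\begin{observation}\label{obs:twins}
If the weights are integers, then replacing each $v\in\Vin$ by $w_v$ copies that inherit its time-edges gives an unweighted instance with the same optimum.
\end{observation}
\begin{proof}
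A set is a separator of the new instance if and only if the vertices all of whose copies it contains form a separator of the old one.
\end{proof}

\step{States.}
Let $\Lambda=\{0,\dots,\tau+1\}$. We call the elements of $\Lambda\cup\{*\}$ \emph{states}.
Two states are \emph{$t$-compatible} unless one lies in $\{0,\dots,t-\sigma\}$ and the other in $\{t+1,\dots,\tau+1\}$.
In particular, $*$ is compatible with every state.
An \emph{assignment} gives each vertex~$v$ a state $\lambda(v)$, with $\lambda(s)=0$ and $\lambda(z)=\tau+1$.
It is \emph{valid} if $\lambda(u)$ and $\lambda(v)$ are $t$-compatible for every time-edge $(\{u,v\},t)$.

\begin{observation}\label{obs:states}
A set $S\subseteq\Vin$ is a separator if and only if $S=\lambda^{-1}(*)$ for a valid assignment~$\lambda$.
\end{observation}
\begin{proof}
Given a separator~$S$, assign to each other vertex its earliest arrival time from~$s$ in $\TG-S$, or $\tau+1$ if it cannot be reached.
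Conversely, let $\lambda$ be valid.
By induction along a path from~$s$ that avoids $\lambda^{-1}(*)$, a vertex entered at time~$t$ has state at most~$t$.
So the path does not reach~$z$.
\end{proof}

\step{The path relaxation.}
A \emph{fractional separator} is a vector $x\in[0,1]^V$ with $x_s=x_z=0$ whose sum over every path from $s$ to~$z$ is at least one.
Let $\LP(\I)$ be the minimum of $\sum_{v\in\Vin}w_vx_v$ over these vectors.
An optimal $x$ can be found in polynomial time, since a violated constraint can be found by a shortest-path computation in the time-expanded graph.
The \emph{integrality gap} for $\tau$ layers is the supremum of $\OPT(\I)/\LP(\I)$ over the weighted instances with $\tau$ layers and $\LP(\I)>0$.

\begin{lemma}\label{lem:pot}
Given a fractional separator~$x$, one can compute in polynomial time numbers $1-x_v\ge p_v(0)\ge\dots\ge p_v(\tau)\ge0$ for $v\in V$ such that $p_s\equiv0$, $p_z\equiv1$, and
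\begin{equation}\label{eq:pot}
p_v(t)\le p_u(t-\sigma)+x_u\qquad\text{whenever }(\{u,v\},t)\in\TE.
\end{equation}
If all $x_v$ are multiples of $1/N$ for some $N\in\N$, then so are all $p_v(t)$.
\end{lemma}
\begin{proof}
Let $d_v(t)$ be the least $x$-weight of a walk from $s$ that arrives at~$v$ by time~$t$, not counting its last vertex.
Here $d_s\equiv0$, and $d_v(t)=\infty$ if there is no such walk.
Set $p_v(t)=\min\{d_v(t),1-x_v\}$.
We have $p_z\equiv1$ because $x$ is a fractional separator.
If $p_u(t-\sigma)=1-x_u$, then \eqref{eq:pot} is trivial.
Otherwise, extend a walk attaining $d_u(t-\sigma)$ by the time-edge.
\end{proof}

\section{Approximation Thresholds Regarding the Number of Layers}

In this section we prove the following two theorems.

\begin{theorem}\label{thm:nonstrict}
For every fixed $\tau\ge1$, the approximation threshold and the integrality gap of \TS{} with $\tau$ layers both equal~$\tau$.
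\end{theorem}

\begin{theorem}\label{thm:strict}
For every fixed $\tau\ge2$, the approximation threshold of \STS{} with $\tau$ layers equals its integrality gap~$\alpha_\tau$.
The number $\alpha_\tau$ can be computed to any precision.
Moreover, $\alpha_2=\alpha_3=\alpha_4=1$ and $\alpha_5=4/3$.
\end{theorem}

Both lower bounds come from the reduction in Section~\ref{sec:red}.
Sections~\ref{sec:nonstrict} and~\ref{sec:strict} treat the integrality gaps and the algorithms.

\subsection{From Integrality Gaps to Hardness}\label{sec:red}

\begin{proposition}\label{prop:gap}
In either model, let $\I$ be a weighted instance with $\tau$ layers and $\LP(\I)>0$, and let $1\le c<\OPT(\I)/\LP(\I)$.
Then the $c$-gap problem is \NP-hard on unweighted instances with $\tau$ layers in the same model.
\end{proposition}

We use two known results.
A \emph{unique game} over the alphabet~$[R]$ consists of a set~$Y$ of variables and a set of constraints $(y,y',\pi)$, where $y,y'\in Y$ and $\pi$ is a permutation of~$[R]$.
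Khot and Regev~\cite[Section~3]{KR} derived the following statement from the Unique Games Conjecture, which is proved in~\cite{UGT}.

\begin{theorem}[\cite{KR,UGT}]\label{thm:ug}
For all $\gamma\in(0,1/2)$ and $K\in\N$ there is an $R$ such that it is \NP-hard to distinguish the following cases for a unique game over~$[R]$.
\begin{description}
\item[Yes:] There are $Y_0\subseteq Y$ with $|Y_0|\ge(1-\gamma)|Y|$ and $\varphi\colon Y_0\to[R]$ such that $\pi(\varphi(y))=\varphi(y')$ for all constraints $(y,y',\pi)$ with $y,y'\in Y_0$.
\item[No:] For every $Y_0\subseteq Y$ with $|Y_0|\ge\gamma|Y|$ and all lists $L(y)\subseteq[R]$ of size at most~$K$, some constraint $(y,y',\pi)$ with $y,y'\in Y_0$ has $\pi(L(y))\cap L(y')=\emptyset$.
\end{description}
\end{theorem}

Let $\nu$ be a distribution on a finite set~$\Omega$, and let $A\subseteq\Omega^R$ be a set of words.
Draw all letters except the $i$-th independently from~$\nu$.
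The \emph{influence} $\Inf_i$ is the probability that membership in~$A$ still depends on the $i$-th letter.
It is at least the usual variance-based influence, so Friedgut's theorem for product spaces takes the following form.

\begin{theorem}[\cite{Friedgut}; see {\cite[Section~10.3]{OD}}]\label{thm:junta}
For all $\rho,I,\eta>0$ there is a $j\in\N$ such that the following holds for all $\Omega$, $\nu$, $R$, and $A\subseteq\Omega^R$.
If every letter has probability at least~$\rho$ and $\sum_i\Inf_i\le I$, then $\nu^R(A\mathbin{\triangle}B)\le\eta$ for some set~$B$ that depends on at most $j$ coordinates.
\end{theorem}

Fix the instance~$\I$, a rational optimal fractional separator~$x$, and the numbers from Lemma~\ref{lem:pot}.
For $v\in V$, define a distribution $\mu_v$ on the states by
\[
\mu_v(*)=x_v\qquad\text{and}\qquad\mu_v(\{t+1,\dots,\tau+1\})=p_v(t)\quad\text{for }0\le t\le\tau,
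\]
with the remaining mass on~$0$.
Note that $\mu_s$ is concentrated on~$0$ and $\mu_z$ on~$\tau+1$.
Let $\Omega_v$ consist of $*$ and the support of~$\mu_v$.
Let $\mu_{v,q}$ be the distribution obtained by drawing from $\mu_v$ and replacing the result by~$*$ with probability~$q$.

\begin{lemma}\label{lem:couple}
For every time-edge $(\{u,v\},t)$ and all $q,q'\in[0,1]$, there is a distribution on $t$-compatible pairs of states with marginals $\mu_{u,q}$ and $\mu_{v,q'}$.
\end{lemma}
\begin{proof}
Replacing a state by $*$ preserves compatibility, so assume $q=q'=0$.
By the weighted form of Hall's theorem, we need $\mu_u(A)\le\mu_v(\Gamma(A))$ for each nonempty set~$A$ of states, where $\Gamma(A)$ is the set of states compatible with some member of~$A$.
Let $\Lambda^-=\{0,\dots,t-\sigma\}$ and $\Lambda^+=\{t+1,\dots,\tau+1\}$.
If $A\subseteq\Lambda^-$, then $\Gamma(A)$ is the complement of~$\Lambda^+$, and \eqref{eq:pot} gives
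\[
\mu_u(A)\le1-x_u-p_u(t-\sigma)\le1-p_v(t)=\mu_v(\Gamma(A)).
\]
If $A\subseteq\Lambda^+$, then likewise $\mu_u(A)\le p_u(t)\le p_v(t-\sigma)+x_v=\mu_v(\Gamma(A))$.
In all other cases $\Gamma(A)$ contains every state.
\end{proof}

Fix a rational $\delta$ with $0<\delta<1/(\tau+3)$.
The \emph{measure} of a subset of $\Omega_v^R$ is its probability under $\mu_{v,2\delta}^R$.
A subset is \emph{closed} if replacing a $*$ in one of its words by any letter of~$\Omega_v$ again gives one of its words.
The next lemma adapts an argument of~\cite{DS,KR} to our alphabets.

\begin{lemma}\label{lem:list}
There are $j,K\in\N$, independent of~$R$, such that for every $v\in\Vin$ and every closed $A\subseteq\Omega_v^R$ of measure at least~$\delta$ there exist
\[
q\in[\delta,2\delta],\qquad J\subseteq L\subseteq[R]\text{ with }|J|\le j\text{ and }|L|\le K,\qquad a\in\Omega_v^J
\]
with the following property.
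For every $J'\subseteq[R]\setminus L$ with $|J'|\le j$, the random word that equals $a$ on~$J$, equals $*$ on~$J'$, and has independent letters from $\mu_{v,q}$ elsewhere lies in~$A$ with probability greater than~$1/2$.
\end{lemma}
\begin{proof}
Let $\rho>0$ be a lower bound on all positive probabilities of the distributions $\mu_v$ and $\mu_{v,q}$ with $v\in\Vin$ and $q\in[\delta,2\delta]$.
Put $m(q)=\mu_{v,q}^R(A)$, and write $\xi^{i\to b}$ for the word $\xi$ with its $i$-th letter set to~$b$.
The product rule gives
\[
-m'(q)=\sum_{i=1}^R\mathbb{E}_{\xi\sim\mu_{v,q}^R}\Bigl[\sum_{b\in\Omega_v}\mu_v(b)\,\mathbf 1_A(\xi^{i\to b})-\mathbf 1_A(\xi^{i\to*})\Bigr].
\]
If membership in $A$ does not depend on the $i$-th letter of~$\xi$, then the bracket is zero.
Otherwise $\xi^{i\to*}\notin A$, since $A$ is closed, and the bracket is at least~$\rho$.
Hence $-m'(q)\ge\rho\sum_i\Inf_i$, where influences refer to~$\mu_{v,q}$.
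By the mean value theorem, some $q\in[\delta,2\delta]$ has $\sum_i\Inf_i\le I:=1/(\rho\delta)$.
Also $m(q)\ge m(2\delta)\ge\delta$.

Theorem~\ref{thm:junta} with $\eta=\delta/4$ gives $j$ and a set~$B$ that depends on a set~$J$ of at most $j$ coordinates.
For $a\in\Omega_v^J$, let $D_a$ be the probability of~$A$ given that the word equals $a$ on~$J$.
If $D_a<2/3$, then the conditional probability of $A\mathbin{\triangle}B$ is at least $\min\{D_a,1-D_a\}\ge D_a/2$.
This cannot hold for all~$a$, because $m(q)/2>\delta/4$.
Choose $a$ with $D_a\ge2/3$.

Let $L=J\cup\{i:\Inf_i>\rho^{2j}/(7j)\}$, so that $|L|\le K:=j+\lceil7jI\rho^{-2j}\rceil$.
Now set the letters in~$J'$ to~$*$ one at a time.
When we set letter~$i$, at most $2j$ letters are already fixed, and this event has probability at least~$\rho^{2j}$.
So the conditional probability of~$A$ changes by at most $\Inf_i\cdot\rho^{-2j}\le1/(7j)$.
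At the end it is at least $2/3-1/7>1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Let $W=\sum_{v\in\Vin}w_v$, and choose $\delta$ so small that
\begin{equation}\label{eq:delta}
(1-\delta)\bigl(1-(\tau+2)\delta\bigr)\OPT(\I)>c\,\bigl(\LP(\I)+3\delta W\bigr).
\end{equation}
Take $K$ from Lemma~\ref{lem:list}.
We reduce from the problem in Theorem~\ref{thm:ug} with list size $2K$ and $\gamma=\delta/(\tau+3)^{|\Vin|}$.
All these numbers, and hence~$R$, are constants.

\step{Construction.}
The instance $\I'$ has the terminals $s,z$ and a vertex $(v,y,\xi)$ for all $v\in\Vin$, $y\in Y$, and $\xi\in\Omega_v^R$.
Its weight is $w_v$ times the measure of~$\{\xi\}$.
The vertices with given $v$ and~$y$ form the \emph{cloud} $(v,y)$.
There are two kinds of time-edges.
\begin{enumerate}
\item If a terminal is adjacent to $v$ at time~$t$ in~$\I$, then it is adjacent at time~$t$ to all vertices $(v,y,\xi)$.
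\item Let $(u,v)$ be an ordered pair of non-terminals adjacent at time~$t$ in~$\I$, and let $(y,y',\pi)$ be a constraint.
Then $(u,y,\xi)$ and $(v,y',\xi')$ are adjacent at time~$t$ if $\xi_i$ and $\xi'_{\pi(i)}$ are $t$-compatible for all $i\in[R]$.
\end{enumerate}

\step{Correctness in the Yes case.}
Give $(v,y,\xi)$ the state $\xi_{\varphi(y)}$ if $y\in Y_0$, and the state $*$ otherwise.
A time-edge of the second kind gets compatible states, since either one of them is~$*$ or $\pi(\varphi(y))=\varphi(y')$.
For the first kind, Lemma~\ref{lem:couple} shows that every letter of $\Omega_v$ is $t$-compatible with the state of the terminal.
So the assignment is valid, and Observation~\ref{obs:states} gives
\[
\OPT(\I')\le|Y|\sum_{v\in\Vin}w_v(x_v+2\delta+\gamma)\le|Y|\bigl(\LP(\I)+3\delta W\bigr).
\]

\step{Correctness in the No case.}
Let $\lambda'$ be a valid assignment of~$\I'$.
For each $y\in Y$ we define an assignment $\lambda_y$ of~$\I$.
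If some state in~$\Lambda$ is taken by $\lambda'$ on a subset of the cloud $(v,y)$ of measure at least~$\delta$, then let $\lambda_y(v)$ be such a state.
Otherwise let $\lambda_y(v)=*$.

We claim that $\lambda_y$ is valid for at least $(1-\delta)|Y|$ variables.
Suppose not.
There are $(\tau+3)^{|\Vin|}$ assignments of~$\I$, so some invalid $\lambda$ equals $\lambda_y$ for all $y$ in a set $Y_0$ of size at least $\gamma|Y|$.
Let $(\{u,v\},t)$ be a time-edge on which $\lambda$ fails.
Then $\lambda(u),\lambda(v)\in\Lambda$.
Neither endpoint is a terminal, as otherwise $\lambda'$ would fail on a time-edge of the first kind.

For $y\in Y_0$, let $A_y$ be the smallest closed set containing the words of state $\lambda(u)$ in the cloud $(u,y)$.
Define $B_y$ in the same way for~$v$.
Both have measure at least~$\delta$.
Let $L(y)$ be the union of the two sets~$L$ that Lemma~\ref{lem:list} gives for $A_y$ and~$B_y$.
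Some constraint $(y,y',\pi)$ within~$Y_0$ has $\pi(L(y))\cap L(y')=\emptyset$.
By renumbering the coordinates of the cloud $(v,y')$, we may assume that $\pi$ is the identity.

Let $(q,J,L,a)$ and $(q',J',L',a')$ be the data for $A_y$ and $B_{y'}$, so that $L\cap L'=\emptyset$.
Draw words $\xi,\xi'$ as follows.
Put $(\xi_i,\xi'_i)=(a_i,*)$ for $i\in J$ and $(\xi_i,\xi'_i)=(*,a'_i)$ for $i\in J'$.
Draw all other pairs independently from the distribution in Lemma~\ref{lem:couple}.
The words are $t$-compatible in every coordinate.
By Lemma~\ref{lem:list}, the events $\xi\in A_y$ and $\xi'\in B_{y'}$ each have probability greater than $1/2$, so some outcome satisfies both.
By the definition of $A_y$ and $B_{y'}$, changing some letters to~$*$ turns these words into words of states $\lambda(u)$ and $\lambda(v)$.
They remain compatible in every coordinate, so their vertices are adjacent at time~$t$.
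This contradicts the validity of~$\lambda'$ and proves the claim.

If $\lambda_y(v)=*$, then $\lambda'$ takes the state $*$ on a subset of the cloud $(v,y)$ of measure at least $1-(\tau+2)\delta$.
With the claim and Observation~\ref{obs:states}, this gives
\[
\OPT(\I')\ge|Y|(1-\delta)\bigl(1-(\tau+2)\delta\bigr)\OPT(\I).
\]

By \eqref{eq:delta}, the bounds in the two cases differ by a factor greater than~$c$.
The weights of $\I'$ come from a fixed finite set of rationals.
We scale them to integers, let $k$ be the scaled bound of the Yes case rounded down, and apply Observation~\ref{obs:twins}.
This takes polynomial time.
\end{proof}

\subsection{The Non-Strict Model}\label{sec:nonstrict}

In the next construction, a cut can only move towards~$z$ as time passes, while the cheap vertices move towards~$s$.
Hence no cheap vertex can serve as the cut in two layers.

\begin{lemma}\label{lem:belt}
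For all $\tau,N\in\N$ there is a weighted non-strict instance $\I$ with $\tau$ layers such that $\OPT(\I)\ge\tau$ and $1\le\LP(\I)\le1+(\tau-1)/N$.
\end{lemma}
\begin{proof}
\emph{Construction.}
Take vertices $s=h_0,h_1,\dots,h_N=z$, where the non-terminals have weight~$\tau$, and vertices $v_1,\dots,v_{N+\tau-1}$ of weight one.
Layer~$t$ is the path
\[
h_0,\ v_t,\ h_1,\ v_{t+1},\ h_2,\ \dots,\ h_{N-1},\ v_{t+N-1},\ h_N.
\]

\step{Correctness.}
Suppose a path enters $v_j$ from $h_a$ at time~$t$ and leaves it to $h_b$ at time $t'\ge t$.
Then $a\ge j-t$ and $b\le j-t'+1\le a+1$.
So every path from $s$ to~$z$ contains at least $N$ of the vertices~$v_j$.
Giving each $v_j$ the value $1/N$ shows $\LP(\I)\le(N+\tau-1)/N$.
Layer one alone shows $\LP(\I)\ge1$.

A separator containing some $h_i$ has weight at least~$\tau$.
Let $S$ be any other separator, and let $i_t$ be the largest $i$ such that $h_i$ can be reached by time~$t$ in $\TG-S$.
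Then $0\le i_1\le\dots\le i_\tau<N$.
By the maximality of~$i_t$ we have $v_{t+i_t}\in S$.
The indices $t+i_t$ are strictly increasing, so $|S|\ge\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonstrict}]
Both lower bounds follow from Lemma~\ref{lem:belt} with large~$N$ and Proposition~\ref{prop:gap}.
The factor~$\tau$ is attained in~\cite{HKP}; we give a short proof that also bounds the integrality gap.

Take an optimal fractional separator~$x$ and the numbers from Lemma~\ref{lem:pot}.
For $\theta\in[0,1)$, let $S_\theta$ consist of all $v\in\Vin$ with $p_v(t)\le\theta<p_v(t)+x_v$ for some $t\in[\tau]$.
Consider a path from~$s$ that avoids~$S_\theta$.
By induction and \eqref{eq:pot}, a vertex $v$ entered at time~$t$ has $p_v(t)\le\theta$, and therefore also $p_v(t)+x_v\le\theta$.
Since $p_z\equiv1$, the set $S_\theta$ is a separator.
For uniformly random~$\theta$ it contains $v$ with probability at most $\tau x_v$.
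There are $O(\tau|V|)$ different sets $S_\theta$, and the lightest has weight at most $\tau\cdot\LP$.
\end{proof}

\subsection{The Strict Model}\label{sec:strict}

Fix $\tau\ge2$ and put $r=\tau-1$.
A strict path has at most $r$ inner vertices, so the vertices with $x_v\ge1/r$ form a separator and $\alpha_\tau\le r$.
Appending an empty layer shows $\alpha_\tau\le\alpha_{\tau+1}$.
We describe $\alpha_\tau$ by a finite game.

\begin{definition}[Profiles and Schedules]
Let $N\in\N$. All entries below are multiples of $1/N$.
A \emph{profile} is a tuple $P=(X_P;P_1,\dots,P_r)$ with $X_P\ge0$ and $1-X_P\ge P_1\ge\dots\ge P_r\ge0$.
A \emph{schedule} is a sequence $0=\theta_0\le\theta_1\le\dots\le\theta_r<1$.
It \emph{hits}~$P$ if
\[
P_t\le\theta_{t-1}\quad\text{and}\quad\theta_t<P_t+X_P\qquad\text{for some }t\in[r].
\]
Let $\alpha_{\tau,N}$ be the least $\alpha$ for which some distribution on schedules hits each profile~$P$ with probability at most $\alpha X_P$.
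\end{definition}

A profile with $X_P=0$ is never hit, and the profile with $X_P=1$ is always hit.
So $\alpha_{\tau,N}$ is finite and at least one.
It is the value of a linear program of size $(N+1)^{O(\tau)}$.

\begin{lemma}\label{lem:round}
Given a weighted strict instance $\I$ with $\tau$ layers, one can find a separator of weight at most $(1+\tau/N)\,\alpha_{\tau,N}\,\LP(\I)$ in $N^{O(\tau)}\cdot|\I|^{O(1)}$ time.
\end{lemma}
\begin{proof}
Let $x^*$ be an optimal fractional separator, and put $x_v=\min\{1,\lfloor(N+\tau)x^*_v\rfloor/N\}$.
Since a path has fewer than $\tau$ inner vertices, $x$ is a fractional separator.
Also $x\le(1+\tau/N)x^*$.
By Lemma~\ref{lem:pot}, each $v\in\Vin$ has a profile $(x_v;p_v(1),\dots,p_v(r))$.
For a schedule~$\theta$, let $S_\theta$ be the set of vertices whose profiles it hits.

Suppose a path from $s$ to $z$ avoids~$S_\theta$.
We show by induction that each vertex $v\ne z$ entered at time~$t$ has $p_v(t)+x_v\le\theta_t$, where $s$ counts as entered at time~$0$.
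Let the path enter $u$ at time $t_0$ and the next vertex $v$ at time $t>t_0$.
Then
\[
p_v(t)\le p_u(t-1)+x_u\le p_u(t_0)+x_u\le\theta_{t_0}\le\theta_{t-1}.
\]
If $v\ne z$, then $t\le r$, and $p_v(t)+x_v\le\theta_t$ because $v$ is not hit.
For $v=z$ we get $1\le\theta_{t-1}$, a contradiction.
So every $S_\theta$ is a separator.
We try all schedules.
By averaging, the lightest $S_\theta$ has weight at most $\alpha_{\tau,N}\sum_vw_vx_v$.
\end{proof}

The next lemma shows that no other rounding method does better.

\begin{lemma}\label{lem:universal}
For every $N\in\N$ we have $\alpha_{\tau,N}\le\alpha_\tau\le(1+\tau/N)\,\alpha_{\tau,N}$.
\end{lemma}
\begin{proof}
The second inequality follows from Lemma~\ref{lem:round}.
For the first, linear programming duality gives rational weights $w_P\ge0$ on the profiles with $X_P>0$ such that $\sum_Pw_PX_P=1$ and every schedule hits total weight at least $\alpha_{\tau,N}$.

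\step{Construction.}
The non-terminal vertices are all the profiles.
Those with $X_P=0$ get weight $\alpha_{\tau,N}$.
Join $s$ to~$P$ at time~$1$ if $P_1=0$, and join $P$ to~$z$ at time~$\tau$ if $P_r+X_P=1$.
For $2\le t\le r$, join distinct profiles $P,Q$ at time~$t$ if
\[
P_t\le Q_{t-1}+X_Q\qquad\text{and}\qquad Q_t\le P_{t-1}+X_P.
\]

\step{Correctness.}
If a path from $s$ enters $P$ at time $t\le r$, then by induction the values $X_Q$ of its earlier profiles sum to at least~$P_t$.
The last profile $P$ before~$z$ has $P_t+X_P\ge P_r+X_P=1$.
So $x_P=X_P$ is a fractional separator, and $\LP\le1$.

It remains to show that every separator $S$ has weight at least $\alpha_{\tau,N}$; this also gives $\LP\ge\OPT/r>0$.
We may assume that $S$ contains no profile with $X_P=0$.
In particular, it contains no constant profile $C(a)=(0;a,\dots,a)$.
For $t\in[r]$, let $Z_t$ be the set of profiles that can be reached by time~$t$ after deleting~$S$.
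Put $\theta_0=0$ and $\theta_t=\max\{P_t+X_P:P\in Z_t\}$.
We prove by induction that
\begin{equation}\label{eq:reach}
Z_t=\{P\notin S:P_t\le\theta_{t-1}\}.
\end{equation}
For $t=1$ this is the construction, so let $t\ge2$.
A profile $P\in Z_t$ equals some $Q\in Z_{t-1}$ or is adjacent to one at time~$t$.
In both cases $P_t\le Q_{t-1}+X_Q\le\theta_{t-1}$.

Conversely, let $P\notin S$ with $P_t\le\theta_{t-1}$.
It suffices to find $Q\in Z_{t-1}$ with $Q_t\le P_t\le Q_{t-1}+X_Q$, since then $P=Q$ or the two are adjacent at time~$t$.
If $P_t\le\theta_{t-2}$, take $Q=C(P_t)$, which lies in $Z_{t-1}$ by induction.
Otherwise take a profile $Q$ attaining the maximum that defines $\theta_{t-1}$.
By induction it has $Q_t\le Q_{t-1}\le\theta_{t-2}<P_t$.
This proves \eqref{eq:reach}.

By \eqref{eq:reach} we have $C(\theta_{t-1})\in Z_t$, so $Z_t$ is nonempty and $\theta_t\ge\theta_{t-1}$.
Also $\theta_r<1$, since $z$ cannot be reached.
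Thus $\theta$ is a schedule.
If it hit some $P\notin S$ at index~$t$, then $P\in Z_t$ and $P_t+X_P>\theta_t$, contrary to the definition of~$\theta_t$.
So $S$ contains all profiles hit by~$\theta$, and these have weight at least $\alpha_{\tau,N}$.
\end{proof}

We next compute the first values.
They agree with the exact algorithm of~\cite{ZFMN} for $\tau\le4$, and they extend the factor $4/3$ of~\cite{CK} from static to temporal graphs.

\begin{lemma}\label{lem:small}
We have $\alpha_2=\alpha_3=\alpha_4=1$ and $\alpha_5=4/3$.
\end{lemma}
\begin{proof}
For the upper bounds, it suffices by Lemma~\ref{lem:universal} to bound $\alpha_{\tau,N}$ for all~$N$.
We set $\theta_r=1-1/N$ and choose real numbers $\theta_1,\dots,\theta_{r-1}\in[0,1)$.
These are then rounded down to multiples of $1/N$, which changes none of the inequalities that define a hit.
A hit at index~$1$ forces all $P_t=0$, and such a profile is hit only if $\theta_1<X_P$.
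A hit at index~$r$ forces all $P_t=1-X_P$, and such a profile is hit only if $\theta_{r-1}\ge1-X_P$.
Call these profiles \emph{extreme}.
Write $X=X_P$, and let $U$ be uniform in $[0,1)$.

For $\tau=4$, take $\theta_1=\theta_2=U$.
Non-extreme profiles can be hit only at index~$2$, so every profile is hit with probability at most~$X$.
Hence $\alpha_4=1$, and the smaller cases follow by monotonicity.

For $\tau=5$, let $(\theta_1,\theta_2,\theta_3)$ be $(U,U,U)$ with probability $2/3$ and $(U/2,U,(1+U)/2)$ with probability $1/3$.
An extreme profile is hit with probability at most $\frac23X+\frac13\cdot2X=\frac43X$.
For any other profile put $m=\max\{0,X-P_2+P_3\}$.
The first choice hits it with probability $2X-m$.
The second hits it only if $2P_2\le U<P_2+X$ or $P_3\le U<2P_3+2X-1$.
Each of these intervals has length at most~$m$, because $P_3\ge0$ and $P_2+X\le1$.
The total probability is at most $\frac23(2X-m)+\frac13\cdot2m=\frac43X$.

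For the lower bound, take $N=2$ and the three profiles with $X=\frac12$ and entries $(0,0,0,0)$, $(\frac12,\frac12,\frac12,\frac12)$, and $(\frac12,\frac12,0,0)$.
The first is hit if $\theta_1=0$, the second if $\theta_3=\frac12$, and the third if $\theta_1=\frac12$ or $\theta_3=0$.
Every schedule hits two of them, so $\alpha_5\ge\alpha_{5,2}\ge4/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Proposition~\ref{prop:gap} gives the hardness, Lemma~\ref{lem:universal} the computability, and Lemma~\ref{lem:small} the values.
It remains to attain the factor $\alpha_\tau$ exactly on an unweighted instance with $n$ vertices.
If the empty set is a separator, we return it.
Otherwise, for each $v\in\Vin$ we apply Lemma~\ref{lem:round} to $\TG-v$ with $N=4\tau n$ and add~$v$ to the result.
We return the smallest set found.
For fixed $\tau$ this takes polynomial time.
When $v$ lies in a minimum separator, the set has size at most
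\[
1+\Bigl(1+\frac1{4n}\Bigr)\alpha_\tau(\OPT-1)\le\alpha_\tau\OPT+1-\frac34\alpha_\tau.
\]
For $\tau\ge5$ this is at most $\alpha_\tau\OPT$, since $\alpha_\tau\ge4/3$.
For $\tau\le4$ it is at most $\OPT+1/4$, so the set is optimal.
\end{proof}

\section{On Approximation Parameterized by the Solution Size}

We now let $\tau$ be part of the input and strengthen the \Wone-hardness of~\cite{ZFMN}.

\begin{theorem}\label{thm:wone}
For every $\eps\in(0,1]$, the $(2-\eps)$-gap problems of \TS{} and \STS{} are \Wone-hard when parameterized by~$k$.
\end{theorem}

We reduce from the following problem, where $\omega(H)$ is the size of a largest clique in~$H$.

\begin{theorem}[Lin~\cite{Lin}]\label{thm:lin}
For every $\eta\in(0,1)$ it is \Wone-hard, with parameter~$\kappa$, to distinguish graphs $H$ with $\omega(H)\ge\kappa$ from graphs with $\omega(H)<\eta\kappa$.
\end{theorem}

It is convenient to work with \emph{directed} instances, whose layers consist of arcs.
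The next lemma removes the directions by the subdivision of~\cite[Lemma~2.1]{ZFMN}.

\begin{lemma}\label{lem:directed}
Consider a directed non-strict instance with positive integer weights given in unary and no arc between the terminals.
In polynomial time one can construct an undirected unweighted instance whose optimum in each of the two models equals that of the given instance.
\end{lemma}
\begin{proof}
Remove the weights as in Observation~\ref{obs:twins}, and let $n'$ be the resulting number of vertices.
Replace each layer by $n'$ consecutive copies.
The strict directed paths of the new instance have the same vertex sequences as the non-strict directed paths of the old one.
Next, replace each arc $u\to v$ at time~$t$ by a new vertex $e$ with time-edges $(\{u,e\},2t-1)$ and $(\{e,v\},2t)$.
In both models, a path can cross $e$ only from $u$ to~$v$, and consecutive crossings belong to arcs of strictly increasing times.
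So the paths from $s$ to $z$ are exactly the subdivided strict directed paths.
Finally, a new vertex in a separator can be exchanged for a non-terminal neighbor.
\end{proof}

The reduction stores $\kappa$ vertices of $H$ in \emph{memory paths} and tests them in several rounds.
A test costs one deletion if it is passed and at least two otherwise.
The repetition makes the cost of the memory paths negligible.

\begin{proof}[Proof of Theorem~\ref{thm:wone}]
Let $(H,\kappa)$ be an instance of the problem in Theorem~\ref{thm:lin} with $\eta=\eps/2$ and $V(H)=[n]$.
Put $M=\lceil4/\eps\rceil$ and $k=\kappa(M+2)$.
By Lemma~\ref{lem:directed}, it suffices to construct a directed weighted non-strict instance.

\step{Construction.}
Time is divided into $M$ rounds, each with \emph{local times} $1,\dots,2n+1$.
For each $i\in[\kappa]$ there is a memory path
\[
s=c^i_n\to b^i_n\to c^i_{n-1}\to b^i_{n-1}\to\dots\to c^i_1\to b^i_1\to c^i_0=z,
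\]
present at all times.
For each round and each $i\in[\kappa]$ there is a \emph{test} with new vertices $g^i_0,\dots,g^i_{n+1}$ and $\mathrm{out}^i_t,\mathrm{in}^i_t$ for $t\in[n]$.
We omit the round from the notation.
The following arcs are present in that round.
\begin{enumerate}
\item At every local time: $g^i_0\to g^i_1\to\dots\to g^i_{n+1}$.
\item At local time $t\in[n]$: \ $c^i_t\to g^i_0$, \ $g^i_t\to z$, \ and \ $g^i_{t-1}\to\mathrm{out}^i_t$.
\item At local time $n+1$: \ $\mathrm{out}^i_u\to\mathrm{in}^{i'}_{u'}$ for all $i'\ne i$ and all $u,u'\in[n]$ that are equal or non-adjacent in~$H$.
\item At local time $n+1+t$ with $t\in[n]$: \ $s\to g^i_t$, \ $\mathrm{in}^i_t\to g^i_{t+1}$, \ and \ $g^i_{n+1}\to c^i_{t-1}$.
\end{enumerate}
The vertices $b^i_j$ have weight two, and $g^i_1,\dots,g^i_n$ have weight one.
All other non-terminals have weight~$2k$.

\step{Correctness if $\omega(H)\ge\kappa$.}
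Let $u_1,\dots,u_\kappa$ form a clique.
For each $i$, delete $b^i_{u_i}$ and, in every round, $g^i_{u_i}$.
This has weight~$k$.
We mark vertices from certain times on, writing $u=u_i$:
\begin{itemize}
\item $c^i_j$ for $j\ge u$ and $b^i_j$ for $j>u$ are marked from the start;
\item $g^i_j$ for $j<u$ and $\mathrm{out}^i_u$ are marked from local time~$u$;
\item $\mathrm{in}^i_t$ for $t\ne u$ is marked from local time $n+1$;
\item $g^i_j$ for $j>u$ is marked after local time $n+1+u$.
\end{itemize}
No other vertex is marked. In particular, $s$ is always marked and $z$ never is.
It suffices to check that whenever a surviving arc is present and its tail is marked, its head is marked too.

This is clear for the memory paths and for arcs of type~1.
For type~2, the vertex $c^i_t$ is marked only if $t\ge u$, and then $g^i_0$ is marked at local time~$t$.
At local time $t$ the vertex $g^i_t$ is never marked, and $g^i_{t-1}$ is marked only if $t=u$.
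For type~3, a marked tail is $\mathrm{out}^i_{u_i}$.
Since $u_i$ and $u_{i'}$ are adjacent, the head is not $\mathrm{in}^{i'}_{u_{i'}}$ and so is marked.
For type~4, the first two arcs have a marked or deleted head whenever $t\ne u$.
For $t=u$, the vertex $g^i_u$ is deleted and $\mathrm{in}^i_u$ is unmarked.
Finally, $g^i_{n+1}$ is marked at local time $n+1+t$ only if $t>u$, and then $c^i_{t-1}$ is marked.
Hence $\OPT\le k$.

\step{Correctness if $\omega(H)<\eps\kappa/2$.}
Let $S$ be a separator.
We show that its weight exceeds $(2-\eps)k$, so we may assume that it has no vertex of weight~$2k$.
Let $d_i$ be the number of vertices of $S$ on memory path~$i$.
The \emph{value} of this path at a given time is the least $u$ such that $c^i_u$ can be reached by that time after deleting~$S$.
A value $u$ satisfies $u\ge1$ and $b^i_u\in S$, and values do not increase over time.
Call a test \emph{stable} if the value of its memory path is constant during its round.
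At most $d_i-1$ tests of path~$i$ are not stable.

Consider a stable test with value~$u$.
At local time~$u$ the path $c^i_u\to g^i_0\to\dots\to g^i_u\to z$ is present, so $S$ contains some $g^i_j$ with $j\le u$.
At local time $n+1+u$ the path $s\to g^i_u\to\dots\to g^i_{n+1}\to c^i_{u-1}$ is present, so by stability $S$ contains some $g^i_j$ with $j\ge u$.
Thus either $S$ contains at least two vertices of the test, or it contains exactly~$g^i_u$.
In the latter case we say that the test is \emph{passed}.

Suppose tests $i\ne i'$ of the same round are passed, with values $u$ and~$u'$.
Then $\mathrm{out}^i_u$ is reached at local time~$u$.
Moreover, at local time $n+1+u'$ there is a surviving path from $\mathrm{in}^{i'}_{u'}$ to $c^{i'}_{u'-1}$.
By stability, the arc $\mathrm{out}^i_u\to\mathrm{in}^{i'}_{u'}$ cannot exist, so $u$ and $u'$ are distinct and adjacent in~$H$.
Hence at most $\omega(H)$ tests are passed in each round.
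The weight of $S$ is therefore at least
\[
2\sum_id_i+2\Bigl(\kappa M-\sum_i(d_i-1)\Bigr)-M\omega(H)
>\kappa\Bigl(2M+2-\frac{\eps M}2\Bigr)\ge(2-\eps)k,
\]
where the last step uses $\eps M\ge4$.
\end{proof}

\section{Conclusion}

For every fixed number of layers and in both path models, the integrality gap of the path relaxation is the best approximation factor achievable in polynomial time, unless $\textsf{P}=\NP$.
In the non-strict model this factor is~$\tau$.
The dichotomy of~\cite{ZFMN} marks the points at which the factor first exceeds one.

Two questions are not settled here.
First, we characterize $\alpha_\tau$ for all~$\tau$ but give its exact value only for $\tau\le5$.
Second, we have no algorithm matching Theorem~\ref{thm:wone}.
Is there a $2$-approximation that runs in $f(k)\cdot(|V|+|\TE|)^{O(1)}$ time?

\end{document}
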